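\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathcal F}
\newcommand{\Di}{D_{\rm i}}
\newcommand{\De}{D_{\rm e}}
\newcommand{\Mi}{\mathcal M_n^{\rm i}}
\newcommand{\Me}{\mathcal M_n^{\rm e}}

\title{Szeg\H{o} polynomials for an analytic weight:\\ the canonical representation from Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff expanded the polynomials orthogonal on the unit circle with a positive analytic weight in series of iterated Cauchy transforms. We give a short proof of their theorem. Orthogonality leaves a gap in a Laurent series, and the gap splits the polynomial into two terms. Cauchy's formula and a geometric series then identify these terms. One further estimate shows that the expansion is valid in every degree.
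\end{abstract}

\section{Introduction and background}\label{sec:intro}

We write $\D_s$ for the disc $|z|<s$ and $\T_s$ for the circle $|z|=s$, oriented counterclockwise. A function is called holomorphic on a closed set if it is holomorphic in a neighborhood of that set. Throughout, $w$ is a \emph{strictly positive analytic weight}, that is, a function holomorphic and positive on $\T_1$. Its monic \emph{Szeg\H{o} polynomials} $\Phi_n(z)=z^n+\cdots$ are determined by
\begin{equation}\label{orth}
\oint_{\T_1}\Phi_n(z)\,\overline{z^k}\,w(z)\,|dz|=0\,,\qquad 0\le k<n\,.
\end{equation}
As usual, $\kappa_n>0$ is the constant for which $\kappa_n\Phi_n$ has norm one in $L^2(w\,|dz|)$, the numbers $\alpha_n=-\overline{\Phi_{n+1}(0)}$ are the \emph{Verblunsky coefficients}, and $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\overline z)}$; see \cite{Simon,Szego}.

Let $\log w=\sum \ell_kz^k$ near $\T_1$, so that $\ell_{-k}=\overline{\ell_k}$. The interior and exterior \emph{Szeg\H{o} functions} are
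$$
\Di(z)=\exp\Big(\frac{\ell_0}{2}+\sum_{k\ge1}\ell_kz^k\Big)\,,\qquad
\De(z)=\exp\Big(-\frac{\ell_0}{2}-\sum_{k\ge1}\ell_{-k}z^{-k}\Big)\,.
$$
They are holomorphic and free of zeros for $|z|\le1$ and for $1\le|z|\le\infty$, respectively, and
\begin{equation}\label{szego}
w=\frac{\Di}{\De}\,,\qquad \overline{\Di(1/\overline z)}=\frac1{\De(z)}\,,\qquad
\tau:=\De(\infty)=\frac1{\Di(0)}>0\,.
\end{equation}
Let $\rho\in[0,1)$ be the least number such that $\De$ continues holomorphically to $|z|>\rho$. By \eqref{szego}, $1/\Di$ continues to $|z|<1/\rho$. Hence, if
$$
\FF=\Di\De\,,
$$
then $\FF$ is holomorphic for $\rho<|z|\le1$, its reciprocal is holomorphic for $1\le|z|<1/\rho$, and $\overline{\FF(1/\overline z)}=1/\FF(z)$. In particular, $|\FF|=1$ on $\T_1$.

Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff \cite[Theorem~1]{MMS} expressed $\Phi_n$ in the whole plane through iterated Cauchy transforms built from $\FF$. Their proof passes through three transformations of a $2\times2$ Riemann--Hilbert problem and ends with a singular integral equation. The survey \cite{MF} replaces the last stage by scalar integral equations, but still reaches them through the matrix problem.

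The simplest earlier proof known to us is that of Mi\~na-D\'{\i}az \cite{MD}, who treats the more general case of an analytic Jordan curve. His proof is a verification. He first bounds the iterates and sums the series. He then shows that the three expressions in the theorem are analytic continuations of one another, by moving both contours and collecting residues. Liouville's theorem makes the resulting function a polynomial, and its orthogonality is checked term by term.

We argue in the opposite direction, starting from $\Phi_n$. Condition \eqref{orth} is read as one identity, $\Phi_n=AE-BI$, with $A$ and $B$ explicit. Dividing it by $B$, and then by $A$, gives the theorem by Cauchy's formula. Since $\Phi_n$ is an orthogonal polynomial from the outset, the gluing, Liouville's theorem and the orthogonality computation are all unnecessary. No contour is moved, and there are no matrices or singular integrals.

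The device of splitting a series at a gap and dividing by the Wiener--Hopf factors comes from the theory of finite Toeplitz sections; see Baxter \cite{Baxter} and Baxter and Hirschman \cite{BH}. The two integral equations it produces here are those of \cite[\S2.1]{MF}. Our contribution is this short passage from \eqref{orth} to the global representation. We also remove the restriction on $n$ made in \cite{MMS} and, for the circle, in \cite{MD}. For this we use the idea of Helson and Szeg\H{o} \cite{HS} of approximating $\FF$ by a holomorphic function. Related series without a restriction on the degree are known for finite predictor coefficients \cite{IK} and, with convergence in $L^2$, for inverses of Toeplitz matrices \cite[Lemma~1]{Rambour}. None of the results just cited is used below.

Section~\ref{sec:statement} contains the statements, and Section~\ref{sec:asymptotics} records the truncation errors. The proofs are in Section~\ref{sec:proofs}. That of Theorem~\ref{thm:main} comes first and is independent of the others. In Section~\ref{sec:example} the series are summed for one weight.

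\section{Canonical representation of the polynomials}\label{sec:statement}

Fix $r$ with $\rho<r<1$, and let $\|\cdot\|_{\T_s}$ be the supremum norm on $\T_s$. For $f$ continuous on the circle of integration, put
\begin{align*}
\Mi(f)(z)&=-\frac{1}{2\pi i\,\tau^2}\oint_{\T_r}t^n\FF(t)\,\frac{f(t)\,dt}{t-z}\,, && |z|\ne r\,,\\
\Me(f)(z)&=\frac{\tau^2}{2\pi i}\oint_{\T_{1/r}}\frac{1}{t^n\FF(t)}\,\frac{f(t)\,dt}{t-z}\,, && |z|\ne 1/r\,.
\end{align*}
Let $\Lambda=\|\FF\|_{\T_r}=\|1/\FF\|_{\T_{1/r}}$. Bounding each integral by the length of the circle times the maximum of the integrand, we get
\begin{equation}\label{bounds}
|\Mi(f)(z)|\le\frac{\Lambda r^{n+1}}{\tau^2}\,\frac{\|f\|_{\T_r}}{\big||z|-r\big|}\,,\qquad
|\Me(f)(z)|\le\tau^2\Lambda r^{n-1}\,\frac{\|f\|_{\T_{1/r}}}{\big||z|-1/r\big|}\,.
\end{equation}
Apply the two operators alternately to the constant $1$:
$$
f_n^{(0)}=1\,,\qquad f_n^{(2k+1)}=\Mi\big(f_n^{(2k)}\big)\,,\qquad f_n^{(2k+2)}=\Me\big(f_n^{(2k+1)}\big)\,,\qquad k\ge0\,.
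$$
Each iterate is holomorphic across the circle on which it is next integrated, so the boundary values that appear in \cite{MMS} are ordinary values. The canonical series are
\begin{equation}\label{series}
\EE_n(z)=\sum_{k=0}^\infty f_n^{(2k)}(z)\,,\quad |z|\ne1/r\,;\qquad
\II_n(z)=\sum_{k=0}^\infty f_n^{(2k+1)}(z)\,,\quad |z|\ne r\,.
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{MMS}}]\label{thm:main}
Let $w$ be a strictly positive analytic weight, let $\rho<r<1$, and suppose that $n\ge0$ satisfies
\begin{equation}\label{cond}
q:=\frac{\Lambda r^n}{1/r-r}<1\,.
\end{equation}
Then the series \eqref{series} converge absolutely and locally uniformly, and
\begin{equation}\label{rep}
\Phi_n(z)=\begin{cases}
\tau^{-1}z^n\De(z)\,\EE_n(z)\,, & |z|>1/r\,,\\[1mm]
\tau^{-1}z^n\De(z)\,\EE_n(z)-\dfrac{\tau\,\II_n(z)}{\Di(z)}\,, & r<|z|<1/r\,,\\[3mm]
-\dfrac{\tau\,\II_n(z)}{\Di(z)}\,, & |z|<r\,.
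\end{cases}
\end{equation}
\end{theorem}

Hypothesis \eqref{cond} can be dropped.

\begin{theorem}\label{thm:all}
The conclusions of Theorem~\ref{thm:main} hold for every $n\ge0$ and every $r\in(\rho,1)$.
\end{theorem}

Setting $z=0$ in \eqref{rep} gives the Verblunsky coefficients.

\begin{corollary}
For every $n\ge0$ we have $\overline{\alpha_n}=\tau^2\,\II_{n+1}(0)$.
\end{corollary}

The same method yields the leading coefficients. Let $g_n^{(k)}$ be the iterates that begin with the other operator: $g_n^{(0)}=1$, $g_n^{(2k+1)}=\Me(g_n^{(2k)})$ and $g_n^{(2k+2)}=\Mi(g_n^{(2k+1)})$.

\begin{theorem}\label{thm:kappa}
For $n\ge0$ and $n\ge1$, respectively,
$$
\kappa_n^2=\frac{\tau^2}{2\pi\,\EE_n(0)}\,,\qquad
\kappa_{n-1}^2=\frac{\tau^2}{2\pi}\sum_{k=0}^\infty g_n^{(2k)}(0)\,.
$$
\end{theorem}

\begin{remark}
For large $n$ the first formula is contained in \cite[Theorem~1.1]{MD}. The second is \cite[Theorem~2]{MMS}, with the indexing of \cite{MF}; the arXiv version of \cite{MMS} has $\kappa_n$ in place of $\kappa_{n-1}$.
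\end{remark}

\section{Asymptotic behavior}\label{sec:asymptotics}

Under \eqref{cond}, the bounds \eqref{bounds} give $\|f_n^{(2k)}\|_{\T_r}\le q^{2k}$. Summing the tails and using \eqref{bounds} again, we find for $N\ge0$
\begin{align*}
\Big|\EE_n(z)-\sum_{k=0}^Nf_n^{(2k)}(z)\Big|&\le\frac{\Lambda r^{n}}{\big||z|-1/r\big|}\,\frac{q^{2N+1}}{1-q^2}\,,\\
\Big|\II_n(z)-\sum_{k=0}^Nf_n^{(2k+1)}(z)\Big|&\le\frac{\Lambda r^{n+1}}{\tau^2\big||z|-r\big|}\,\frac{q^{2N+2}}{1-q^2}\,.
\end{align*}
As $n\to\infty$, the errors are $\mathcal O(r^{(2N+2)n})$ and $\mathcal O(r^{(2N+3)n})$. Thus \eqref{rep} is also a complete asymptotic expansion, and it is in this form that \cite{MMS} applies it to the zeros of $\Phi_n$.

\section{Laurent series analysis of the orthogonal polynomials}\label{sec:proofs}

We use Cauchy's formula in the following form. If $u$ is holomorphic for $|z|\le s$ and $v$ is holomorphic for $s\le|z|\le\infty$, then
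\begin{equation}\label{cauchy}
v(\infty)+\frac1{2\pi i}\oint_{\T_s}\frac{u(t)-v(t)}{t-z}\,dt=
\begin{cases}u(z)\,,&|z|<s\,,\\ v(z)\,,&|z|>s\,.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $A=\tau^{-1}z^n\De$ and $B=\tau/\Di$. Both are holomorphic for $\rho<|z|<1/\rho$. The function $A$ has no zeros in $|z|\ge1$, and $B$ has none in $|z|\le1$. The operators $\Mi$ and $\Me$ take $f$ to the Cauchy integrals of $-(A/B)f$ and $(B/A)f$.

\medskip
\emph{Step 1: the gap.} Write $w\Phi_n=\sum c_kz^k$ near $\T_1$. By \eqref{orth}, $c_k=0$ for $0\le k<n$. Dividing by $w=\Di/\De$, we obtain
\begin{equation}\label{key}
\Phi_n=AE-BI\,,\qquad\text{where}\quad
E=\frac{\tau}{\Di}\sum_{k\ge n}c_kz^{k-n}\,,\quad I=-\frac{\De}{\tau}\sum_{k<0}c_kz^k\,.
\end{equation}
Here $E$ is holomorphic for $|z|\le1$, and $I$ is holomorphic for $|z|\ge1$ with $I(\infty)=0$. Solved for $E$, the identity continues $E$ to $|z|<1/\rho$. Solved for $I$, it continues $I$ to $|z|>\rho$. It then holds throughout $\rho<|z|<1/\rho$.

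\medskip
\emph{Step 2: two divisions.} Divide \eqref{key} by $B$ on $\T_r$ and by $A$ on $\T_{1/r}$:
$$
-\frac AB\,E=-\frac{\Phi_n}{B}-I\,,\qquad\qquad \frac BA\,I=E-\frac{\Phi_n}{A}\,.
$$
Both right-hand sides have the form $u-v$ of \eqref{cauchy}. In the first $v(\infty)=0$, and in the second $v(\infty)=1$, because $\Phi_n$ is monic. Hence
\begin{equation}\label{system}
\Mi(E)=\begin{cases}-\Phi_n/B\,,&|z|<r\,,\\ I\,,&|z|>r\,,\end{cases}\qquad
1+\Me(I)=\begin{cases}E\,,&|z|<1/r\,,\\ \Phi_n/A\,,&|z|>1/r\,.\end{cases}
\end{equation}
Formulas \eqref{key} and \eqref{system} are the three lines of \eqref{rep}, with $\Mi(E)$ in place of $\II_n$ and $1+\Me(I)$ in place of $\EE_n$.

\medskip
\emph{Step 3: the geometric series.} Let $K=\Me\circ\Mi$. By \eqref{system}, $E=1+KE$ on $\T_r$, and by \eqref{bounds}, $\|Kf\|_{\T_r}\le q^2\|f\|_{\T_r}$. Since $q<1$,
\begin{equation}\label{neumann}
E=\sum_{k=0}^\infty K^k1=\sum_{k=0}^\infty f_n^{(2k)}\quad\text{on }\T_r\,,\qquad
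\sum_{k=0}^\infty\|f_n^{(2k)}\|_{\T_r}<\infty\,.
\end{equation}
By \eqref{bounds} we may apply $\Mi$, and then $\Me$, term by term, and the resulting series converge absolutely and locally uniformly. This gives $\Mi(E)=\II_n$ and $1+\Me(I)=\EE_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Condition \eqref{cond} was used only to obtain \eqref{neumann}, so we need another bound for the powers of $K$. Let $\|\cdot\|_2$ be the norm of $L^2(\T_1,|dz|/2\pi)$, and let $P_+$ and $P_-$ be the orthogonal projections onto the nonnegative and the negative powers of $z$. Choose $c>0$ so small that $\lambda:=\|1-cw\|_{\T_1}<1$, and put $\sigma=z^n\FF$.

Let $f$ be holomorphic in $\D_{1/r}$, and let $g=\Mi(f)$. Then $\sigma f$ is holomorphic for $r\le|z|\le1$, and $g/\sigma$ for $1\le|z|\le1/r$. Splitting their Laurent series and using \eqref{cauchy}, we have on $\T_1$
$$
g=\tau^{-2}P_-(\sigma f)\,,\qquad Kf=\tau^2P_+(g/\sigma)\,.
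$$
Now $w\sigma f=z^n\Di^2f$ contains no negative powers, while $wg/\sigma=z^{-n}\De^{-2}g$ contains only negative powers. Therefore
$$
g=\tau^{-2}P_-\big((1-cw)\,\sigma f\big)\,,\qquad Kf=\tau^2P_+\big((1-cw)\,g/\sigma\big)\,.
$$
Since $|\sigma|=1$ on $\T_1$, it follows that $\|Kf\|_2\le\lambda^2\|f\|_2$. The function $Kf$ is again holomorphic in $\D_{1/r}$, so this can be iterated. The Taylor coefficients of $K^kf$ are bounded by $\|K^kf\|_2$, whence
\begin{equation}\label{power}
\|K^kf\|_{\T_r}\le\frac{\lambda^{2k}}{1-r}\,\|f\|_2\,,\qquad k\ge0\,.
\end{equation}
Iterating $E=1+KE$ gives $E=\sum_{k<N}K^k1+K^NE$. Now \eqref{power}, with $f=1$ and $f=E$, yields \eqref{neumann}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
By \eqref{orth}, $\kappa_n^{-2}=2\pi c_n$. By \eqref{key} and \eqref{system}, $\EE_n(0)=E(0)=\tau^2c_n$. This is the first formula.

For the second, let $p=\Phi_{n-1}^*$ and $wp=\sum d_kz^k$. Conjugating \eqref{orth}, we get $d_k=0$ for $1\le k<n$, and $2\pi d_0=\kappa_{n-1}^{-2}$. Repeat Steps~1 and~2 with $p$ in place of $\Phi_n$, keeping $A$ and $B$ and including the term $k=0$ in the definition of $I$. Now $I(\infty)=-d_0$, and $p/A$ vanishes at infinity. So \eqref{cauchy} gives
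$$
\Mi(E)-d_0=\begin{cases}-p/B\,,&|z|<r\,,\\ I\,,&|z|>r\,,\end{cases}
\qquad\qquad \Me(I)=E\,,\quad |z|<1/r\,.
$$
Thus $E=-d_0\,g_n^{(1)}+KE$, and \eqref{power} shows that $E=-d_0\sum_{k\ge0}g_n^{(2k+1)}$ uniformly on $\T_r$. Applying $\Mi$, we obtain $p/B=d_0\sum_{k\ge0}g_n^{(2k)}$ in $\D_r$. It remains to set $z=0$, where $p(0)=1$ and $B(0)=\tau^2$.
\end{proof}

\section{An example}\label{sec:example}

Take $w(z)=|1-az|^2$ with $0<a<1$. Then $\Di(z)=1-az$, $\De(z)=z/(z-a)$, $\tau=1$ and $\rho=a$. Each transform is a single residue, at $a$ or at $1/a$. With $\beta=a^{2n+2}$, we find for $r<|z|<1/r$ and $k\ge0$
$$
f_n^{(2k+1)}(z)=\beta^k\,\frac{a^{n+1}(1-a^2)}{z-a}\,,\qquad
f_n^{(2k+2)}(z)=\beta^{k+1}\,\frac{1-a^2}{1-az}\,.
$$
Both series are geometric, and the middle line of \eqref{rep} becomes
$$
\Phi_n(z)=\frac1{z-a}\left(z^{n+1}-\frac{a^{n+1}(1-a^2)}{1-a^{2n+2}}\cdot\frac{1-(az)^{n+1}}{1-az}\right).
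$$
This holds for all $n\ge0$. For instance, it gives $\Phi_0=1$ and $\Phi_1(z)=z+a/(1+a^2)$. On the other hand, $\Lambda\ge\FF(r)\ge r$, so \eqref{cond} forces $a^{n+2}<1-a^2$ whatever the choice of $r$. For $a=0.99$ that condition excludes every degree below $388$.

\end{document}
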